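\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\newt}{\mathrm{Newt}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\mvol}{\mathrm{MVol}}
\DeclareMathOperator{\ML}{MLdeg}
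\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[The ML degree with arbitrary coefficients]{The maximum likelihood degree of sparse systems with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth subvarieties of the algebraic torus defined by sparse polynomials with arbitrary coefficients. We prove that the maximum likelihood degree of such a variety equals its degree with respect to a sum of Newton polytopes, up to a factor depending only on the dimension and the number of monomials. The same method shows that the degree of every smooth statistical model on $n$ states is at most a constant $C(n)$ times its maximum likelihood degree. It also gives a reverse Kouchnirenko inequality that holds for every Laurent polynomial.
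\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Suppose that an experiment has $n$ possible outcomes and that outcome $i$ has been observed $u_i$ times. To fit a statistical model to these counts, one maximizes the \emph{log likelihood function}
\[
u_1\log(x_1)+\cdots+u_n\log(x_n)
\]
over the probability distributions $x$ in the model. When the model is an algebraic variety, the number of complex critical points is the same for all general data $u$. This number is the \emph{maximum likelihood (ML) degree} \cite{CHKS,HKS}. For a smooth subvariety of the torus $(\CC^*)^n$ it is the absolute value of the Euler characteristic \cite{Huh}, and for a singular one it has a topological upper bound \cite{BW}.

We are interested in varieties defined by \emph{sparse polynomials}
\[
f_j=\sum_{a\in\AS_j}c_{j,a}x^a,\qquad j=1,\dots,k,
\]
where each $\AS_j\subset\ZZ^n$ is finite and all $c_{j,a}$ are nonzero. Lindberg, Nicholson, Rodriguez and Wang \cite{LNRW} proved that, for general coefficients, the ML degree is the mixed volume of the Lagrange system. Further polyhedral formulas for critical point counts appear in \cite{Esterov,LMR,Selyanin}, again under genericity assumptions. The coefficients of a model that arises in statistics are seldom general. For special coefficients the mixed volume is only an upper bound, and the ML degree can fall all the way to one.

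In this paper we bound how far it can fall. The loss is controlled by the number of monomials, whatever the exponents and the coefficients are (Theorems~\ref{thm:main} and~\ref{thm:toric}). Every statistical model satisfies at least one sparse equation, namely $x_1+\cdots+x_n=1$. We therefore also obtain a lower bound
\[
\ML(X)\ \geq\ \frac{\deg(X)}{(dn^3)^d}
\]
for every smooth model $X$ of dimension $d$ on $n$ states, however complicated its other equations may be (Theorem~\ref{thm:models}).

\begin{rem}
Only the data vector $u$ is assumed to be general. Smoothness always refers to the part of the variety inside $(\CC^*)^n$. The closure may have arbitrary singularities and may meet the boundary of the torus in any way. In particular, all log-linear models are smooth in this sense.
\end{rem}

Special coefficients have been studied most closely for toric models. There the ML degree is smaller than the degree exactly when the principal $A$-determinant vanishes \cite{toric}. The smaller values are analyzed for particular families in \cite{CHKO,TW}, and the ML degree of a facial submodel is a lower bound \cite{AOW}. In another direction, Duarte, Marigliano and Sturmfels \cite{DMS} asked whether models of ML degree one on a fixed number of states have bounded degree. For curves, the sharp bound was conjectured by Bik and Marigliano \cite{BikM} and proved in \cite{ANO}. Theorem~\ref{thm:models} answers the question for smooth models of any dimension and any ML degree, with a bound that is linear in the ML degree.

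The proofs combine two methods from outside statistics. The first concerns zeros of one-forms. Popa and Schnell \cite{PS} proved that a holomorphic one-form on a variety of general type must vanish somewhere, and Wei \cite{Wei} proved the logarithmic version; see also \cite{Villadsen}. We need a count of these zeros. It comes from running the Koszul complex argument of Hacon and Kov\'acs \cite{HK} on a blow-up, with a vanishing theorem applied in the manner of Viehweg and Zuo \cite{VZ}, and we claim no priority for this step. The second method is the Wronskian proof of the $abc$ theorem for function fields, due to Brownawell and Masser \cite{BrM} and Voloch \cite{Voloch}; see \cite{HW} for higher dimensions.

\section{The ML degree of arbitrary sparse systems}\label{s:mldegree}

Throughout, $X\subseteq(\CC^*)^n$ is a smooth, irreducible, closed subvariety of dimension $d\geq1$. The critical points of the log likelihood function on $X$ are the zeros of the one-form
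\[
\omega_u=\sum_{i=1}^n u_i\frac{dx_i}{x_i}\Big|_X,
\]
and $\ML(X)$ is their number for general $u\in\CC^n$.

Fix a smooth projective compactification $\Xb$ of $X$ whose boundary $D=\sum_iD_i$ is a simple normal crossings divisor. We write
\[
K=K_{\Xb}+D\qquad\text{and}\qquad v_i=(\ord_{D_i}x_1,\dots,\ord_{D_i}x_n)\in\ZZ^n.
\]
The form $\omega_u$ is a section of the vector bundle $\Omega^1_{\Xb}(\log D)$, whose determinant is $\OO(K)$. The following fact is standard \cite{Huh}.

\begin{prop}\label{prop:general-data}
For general $u$, the section $\omega_u$ of $\Omega^1_{\Xb}(\log D)$ has no zeros on $D$, and its zeros on $X$ are nondegenerate.
\end{prop}

\begin{proof}
Suppose $v_i=0$. Then the inclusion $X\to(\CC^*)^n$ extends to a general point of $D_i$. The extension maps into $X$, because $X$ is closed. Its composition with $X\to\Xb$ is the identity on a dense set, so that point of $D_i$ would lie in $X$. This is absurd, and hence $v_i\neq0$. The residue of $\omega_u$ along $D_i$ is the constant $\langle u,v_i\rangle$, which is nonzero for general $u$. So $\omega_u$ vanishes at no point of $D_i$.

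The set $\{(x,u):\omega_u(x)=0\}$ is a vector bundle of rank $n-d$ over $X$, so it is smooth of dimension $n$. By generic smoothness, its fiber over a general $u\in\CC^n$ is finite and reduced.
\end{proof}

\subsection{Newton polytopes and an upper bound}\label{ss:upper}

We begin with the quantity to which the ML degree will be compared.

\begin{defn}
Let $P\subset\mathbb{R}^n$ be a lattice polytope. The \emph{$P$-degree} $\deg_P(X)$ is the number of common zeros on $X$ of $d$ general Laurent polynomials with Newton polytope $P$.
\end{defn}

For the standard simplex $\conv(0,e_1,\dots,e_n)$ this is the usual degree of $X$. For $X=(\CC^*)^n$ it is the normalized volume $\Vol(P)$ \cite{Kouchnirenko}. For a general sparse complete intersection it is a mixed volume.

To each $P$ we attach the divisor
\[
H_P=-\sum_i\Big(\min_{a\in P}\langle v_i,a\rangle\Big)D_i .
\]
Then $H_{P+Q}=H_P+H_Q$, and the monomials $x^a$ with $a\in P\cap\ZZ^n$ are sections of $\OO(H_P)$. Only finitely many polytopes occur in any argument below. We choose $\Xb$ so that the corresponding monomial maps extend to morphisms on $\Xb$. The monomials then generate $\OO(H_P)$, and Bertini's theorem gives
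\begin{equation}\label{eq:degP}
\deg_P(X)=H_P^{\,d}.
\end{equation}

The upper bound is a B\'ezout estimate of the kind used in \cite{HKS}.

\begin{prop}\label{prop:upper}
Suppose that $f_1,\dots,f_k$ vanish on $X$ and that their Jacobian matrix has rank $n-d$ at some point of $X$. Let $P=\newt(f_1)+\cdots+\newt(f_k)$. Then $\ML(X)\leq\deg_P(X)$.
\end{prop}

\begin{proof}
Put $s=n-d$. If $s=0$, then $X$ is the torus and $\ML(X)=0$. Otherwise, reorder so that $f_1,\dots,f_s$ have independent differentials on a dense open set $X^\circ\subseteq X$. The pairs $(x,u)$ with $\omega_u(x)=0$ and $x\notin X^\circ$ form a set of dimension less than $n$. So for general $u$ all critical points lie in $X^\circ$.

Write $H_j=H_{\newt(f_j)}$. The entries of $\nabla f_j=(x_i\,\partial f_j/\partial x_i)_{i=1}^n$ are sections of $\OO(H_j)$. Let $Y$ be the projective bundle of lines in $\bigoplus_{j=1}^s\OO(-H_j)$, which has dimension $n-1$. The rule
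\[
(\lambda_1,\dots,\lambda_s)\longmapsto\sum_{j=1}^s\lambda_j\nabla f_j \pmod{\CC u}
\]
defines a section of $\OO_Y(1)\otimes(\CC^n/\CC u)\cong\OO_Y(1)^{\oplus(n-1)}$. Its zeros over $X^\circ$ are in bijection with the critical points, so they are isolated. The bundle $\OO_Y(1)$ is globally generated, and isolated zeros persist when the section is perturbed to a general one. Therefore
\[
\ML(X)\leq c_1(\OO_Y(1))^{n-1}=\sum_{i_1+\cdots+i_s=d}H_1^{i_1}\cdots H_s^{i_s}\leq(H_1+\cdots+H_k)^d,
\]
where the last inequality holds because the $H_j$ are nef. Now apply \eqref{eq:degP}.
\end{proof}

\subsection{Critical points and the logarithmic canonical bundle}\label{ss:volume}

For the lower bound we pass through the \emph{volume}
\[
\vol(K)=\limsup_{e\to\infty}\frac{h^0(\Xb,\OO(eK))}{e^d/d!}.
\]
A divisor is \emph{big} if its volume is positive. The volume is homogeneous of degree $d$, it does not decrease when an effective divisor is added, and $\vol(H)=H^d$ when $H$ is nef \cite[Section 2.2]{Lazarsfeld}.

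We use the following form of the logarithmic Akizuki--Nakano vanishing theorem. It goes back to Esnault and Viehweg \cite[Theorem 6.2]{EV}, and it is the Serre dual of the case $G=D$ of \cite[Theorem 2.1.1]{AMPW}.

\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
Let $Y$ be a smooth complex projective variety of dimension $d$, and let $\Sigma$ be a simple normal crossings divisor on $Y$. Let $A$ be an ample $\QQ$-divisor such that $\lceil A\rceil-A$ is supported on $\Sigma$. Then
\[
H^q\big(Y,\Omega^p_Y(\log\Sigma)(-\lceil A\rceil)\big)=0\qquad\text{for }p+q<d.
\]
\end{theorem}

Fix a general $u$. Let $\sigma:X'\to\Xb$ be the blow-up of the $\ML(X)$ zeros of $\omega_u$, and let $E$ be its exceptional divisor. When $d=1$, this means that $X'=\Xb$ and $E$ is the sum of the zeros.

\begin{lem}\label{lem:not-big}
The divisor $N=\sigma^*K-dE$ is not big.
\end{lem}

\begin{proof}
Let $D'=\sigma^*D+E$, so that $K_{X'}+D'=\sigma^*K+dE$. By Proposition~\ref{prop:general-data} and the holomorphic Morse lemma, near each of its zeros $\omega_u$ is the differential of $z_1^2+\cdots+z_d^2$ in suitable coordinates. In the chart $z_1=t$, $z_j=tw_j$ of the blow-up we get
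\[
\sigma^*\omega_u=2t^2\Big(\big(1+\textstyle\sum_jw_j^2\big)\dfrac{dt}{t}+\sum_jw_j\,dw_j\Big).
\]
The coefficients in the large parentheses have no common zero. Hence $\sigma^*\omega_u$ is a nowhere vanishing section of $\Omega^1_{X'}(\log D')(-2E)$. It follows that the vector bundles
\begin{equation}\label{eq:koszul}
\Omega^p_{X'}(\log D')(-N-2pE),\qquad p=0,\dots,d,
\end{equation}
form an exact Koszul complex under wedge product with $\omega_u$. Its last term is
\[
\OO(\sigma^*K+dE-N-2dE)\cong\OO_{X'}.
\]

Suppose that $N$ is big. By Kodaira's lemma and resolution of singularities, there is a birational morphism $\pi:Y\to X'$ from a smooth projective variety such that
\[
\pi^*N=A+B,
\]
where $A$ is an ample $\QQ$-divisor, $B$ is an effective $\QQ$-divisor, and both $B$ and $\pi^*D'$ are supported on a simple normal crossings divisor $\Sigma$. Since $\pi^*N$ is integral, we have $\lceil A\rceil=\pi^*N-\lfloor B\rfloor$, and $\lceil A\rceil-A$ is supported on $\Sigma$.

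Let $\mathcal{C}^\bullet$ be the pullback of \eqref{eq:koszul} to $Y$. It is still exact, because \eqref{eq:koszul} is locally split. Let $\mathcal{D}^\bullet$ be the complex with terms
\[
\mathcal{D}^p=\Omega^p_Y(\log\Sigma)(-\pi^*N+\lfloor B\rfloor)=\Omega^p_Y(\log\Sigma)(-\lceil A\rceil),
\]
whose differential is again wedge product with $\omega_u$. Logarithmic forms pull back to logarithmic forms, and $\pi^*E$ and $\lfloor B\rfloor$ are effective. So $\mathcal{C}^\bullet$ is a subcomplex of $\mathcal{D}^\bullet$. We obtain a commutative square
\[
\begin{array}{ccc}
H^0(Y,\mathcal{C}^d)&\longrightarrow&\HH^d(Y,\mathcal{C}^\bullet)\\
\big\downarrow&&\big\downarrow\\
H^0(Y,\mathcal{D}^d)&\longrightarrow&\HH^d(Y,\mathcal{D}^\bullet).
\end{array}
\]
The upper left group is $H^0(Y,\OO_Y)=\CC$, and the left arrow is injective. The kernel of the bottom arrow is a quotient of $\HH^{d-1}$ of the truncated complex $\mathcal{D}^0\to\cdots\to\mathcal{D}^{d-1}$. That group is zero, since Theorem~\ref{thm:vanishing} gives $H^q(Y,\mathcal{D}^p)=0$ for $p+q=d-1$. So the composite map $\CC\to\HH^d(Y,\mathcal{D}^\bullet)$ is injective. But it factors through $\HH^d(Y,\mathcal{C}^\bullet)$, which is zero by exactness. This is a contradiction.
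\end{proof}

\begin{prop}\label{prop:volume}
We have $\vol(K)\leq d^{\,d}\,\ML(X)$.
\end{prop}

\begin{proof}
The sections of $\OO(eN)$ are the sections of $\OO(eK)$ that vanish to order at least $ed$ at every zero of $\omega_u$. Counting these linear conditions gives
\[
h^0(\Xb,\OO(eK))\leq h^0(X',\OO(eN))+\binom{ed+d-1}{d}\ML(X).
\]
By Lemma~\ref{lem:not-big}, the first term on the right is $o(e^d)$. Divide by $e^d/d!$ and let $e\to\infty$.
\end{proof}

\subsection{Wronskians of sparse equations}\label{ss:wronskian}

It remains to show that a sparse equation forces $K$ to be large. By a \emph{unit} we mean a regular function on $X$ without zeros. Every term of a Laurent polynomial restricts to a unit.

\begin{defn}
Let $\ell\geq0$ be an integer. A finite family $G$ of units \emph{has level $\ell$} if there is a nonzero rational section $\tau$ of $\OO(\ell K)$ such that $\tau g$ is regular on $\Xb$ for every $g\in G$.
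\end{defn}

After reordering the coordinates, we may assume that
\[
\eta=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_d}{x_d}
\]
is not identically zero on $X$. It is a regular section of $\OO(K)$. Let $\theta_1,\dots,\theta_d$ be the derivations of the function field $\CC(X)$ that are dual to $dx_1/x_1,\dots,dx_d/x_d$. They commute, and a function annihilated by all of them is constant.

Near any point of $\Xb$, choose local parameters $t_1,\dots,t_d$ such that $D$ is a union of coordinate hyperplanes. Put $\delta_j=t_j\,\partial/\partial t_j$ if $\{t_j=0\}\subseteq D$, and $\delta_j=\partial/\partial t_j$ otherwise. Write $\eta$ as a regular function $h$ times a local generator of $\OO(K)$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
h\theta_i\text{ is a combination of }\delta_1,\dots,\delta_d\text{ with regular coefficients.}
\end{equation}

\begin{lem}\label{lem:levels}
Let $G$ and $G'$ have levels $\ell$ and $\ell'$.
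\begin{enumerate}
\item\label{it:raise} The family $G$ also has level $\ell+1$.
\item\label{it:product} The family of products $gg'$ with $g\in G$ and $g'\in G'$ has level $\ell+\ell'$.
\item\label{it:union} If $G$ and $G'$ have a common member, then $G\cup G'$ has level $\ell+\ell'$.
\item\label{it:degree} If $G=\{c_ax^a:a\in\AS\}$ with all $c_a\neq0$, and $P=\conv(\AS)$, then
\[
\deg_P(X)\leq(d\ell)^d\,\ML(X).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ and $\tau'$ be the sections for $G$ and $G'$. For \eqref{it:raise} use $\tau\eta$, and for \eqref{it:product} use $\tau\tau'$. For \eqref{it:union} use $\tau\tau'g_0$, where $g_0$ is a common member. Indeed, $\tau\tau'g_0g$ equals $(\tau g)(\tau'g_0)$ for $g\in G$ and $(\tau g_0)(\tau'g)$ for $g\in G'$.

In \eqref{it:degree}, the regularity of every $\tau x^a$ says that $\divi(\tau)-H_P$ is effective. Hence
\[
\deg_P(X)=\vol(H_P)\leq\vol(\ell K)=\ell^d\vol(K),
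\]
and Proposition~\ref{prop:volume} finishes the proof.
\end{proof}

We first treat a minimal linear relation.

\begin{lem}\label{lem:circuit}
Let $g_0,\dots,g_r$ be units that are linearly dependent over $\CC$, and suppose that any $r$ of them are linearly independent. Then they have level $\binom r2$.
\end{lem}

\begin{proof}
For $\alpha\in\mathbb{N}^d$, consider the row vector $R_\alpha=(\theta^\alpha g_1,\dots,\theta^\alpha g_r)\in\CC(X)^r$. Let $V_e$ be the $\CC(X)$-span of the $R_\alpha$ with $|\alpha|\leq e$. Then $\dim V_0=1$.

We claim that $V_e=V_{e+1}$ implies $V_e=\CC(X)^r$. If $V_e=V_{e+1}$, then $V_e$ is stable under every $\theta_i$. Take its basis in reduced row echelon form. Applying $\theta_i$ to a basis vector gives an element of $V_e$ that is zero in all pivot positions, and so is zero. Thus the basis has constant entries. If $V_e$ were a proper subspace, some nonzero constant linear form would vanish on $R_0$. This contradicts the independence of $g_1,\dots,g_r$ and proves the claim.

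We can therefore choose $\alpha_1,\dots,\alpha_r$ with $|\alpha_i|\leq i-1$ such that, for every $e$, the rows $R_{\alpha_i}$ with $|\alpha_i|\leq e$ form a basis of $V_e$. Put
\[
\ell=\sum_{i=1}^r|\alpha_i|\leq\binom r2,\qquad W=\det\big(\theta^{\alpha_i}g_j\big)_{i,j=1}^r\neq0,\qquad\tau=\frac{W\eta^{\ell}}{g_0g_1\cdots g_r}.
\]

We check that $\tau g_0$ is regular near an arbitrary point of $\Xb$. By \eqref{eq:cramer}, we can write
\[
h^{|\alpha_i|}\theta^{\alpha_i}=\Delta_i+\Delta_i'.
\]
Here $\Delta_i$ is a combination of the operators $\delta^\beta$ with $|\beta|=|\alpha_i|$ and has regular coefficients, while $\Delta_i'$ has order less than $|\alpha_i|$ and coefficients in $\CC(X)$. The vector $(\Delta_i'g_1,\dots,\Delta_i'g_r)$ is a $\CC(X)$-combination of the chosen rows of smaller order. So row operations give
\[
\frac{h^\ell W}{g_1\cdots g_r}=\det\Big(\frac{\Delta_ig_j}{g_j}\Big)_{i,j=1}^r.
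\]
Locally, each $g_j$ is an invertible function times a Laurent monomial in the parameters that define $D$. Hence every $\delta^\beta g_j/g_j$ is regular, and so is the determinant. This shows that $\tau g_0$ is regular.

Now omit $g_j$ in place of $g_0$. This multiplies all the rows $R_\alpha$ by one invertible constant matrix. The same $\alpha_i$ can be used, and $W$ changes by a nonzero constant. So $\tau g_j$ is regular for every $j$. By Lemma~\ref{lem:levels}\eqref{it:raise}, the family has level $\binom r2$.
\end{proof}

The terms of an equation may satisfy several linear relations on $X$. As in \cite{BrM}, it is enough to exclude vanishing subsums.

\begin{defn}
A nonzero Laurent polynomial $f$ is an \emph{indecomposable equation} of $X$ if $f$ vanishes on $X$, but no sum of a nonempty proper subset of its terms vanishes identically on $X$.
\end{defn}

\begin{lem}\label{lem:equation}
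Let $f$ be an indecomposable equation of $X$ with $m$ terms, and suppose that the restrictions of these terms to $X$ span a vector space of dimension $r$. Then the terms have level $(m-r)\binom r2$, which is at most $2m^3/27$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_m$ be the restricted terms, and choose $J\subset[m]$ so that $(g_j)_{j\in J}$ is a basis of their span. For each $i\notin J$ there is a unique minimal dependent set $I_i\subseteq J\cup\{i\}$. By Lemma~\ref{lem:circuit} and Lemma~\ref{lem:levels}\eqref{it:raise}, each of these $m-r$ sets has level $\binom r2$.

Suppose that $[m]$ is partitioned into nonempty sets $S$ and $S'$, with every $I_i$ inside one part. Then the terms indexed by $S$ lie in the span of those indexed by $J\cap S$, and likewise for $S'$. These two spans meet only in zero. Since $g_1+\cdots+g_m=0$, it follows that $\sum_{i\in S}g_i=0$, contrary to our assumption.

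So the sets $I_i$ cover $[m]$, and they can be ordered so that each one after the first meets the union of the earlier ones. Repeated use of Lemma~\ref{lem:levels}\eqref{it:union} gives the level $(m-r)\binom r2$. Finally, $(m-r)r^2\leq4m^3/27$ for $0\leq r\leq m$.
\end{proof}

\begin{ex}\label{ex:subsum}
Let $X=\{x_1=1\}\subset(\CC^*)^2$ and $f=(x_1-1)(1+x_2^e)$. Then $\deg_{\newt(f)}(X)=e$, while $\ML(X)=0$. So a decomposable equation gives no lower bound on the ML degree. Its indecomposable pieces are $x_1-1$ and $x_1x_2^e-x_2^e$. The degree of $X$ with respect to the sum of their Newton polytopes is zero.
\end{ex}

\subsection{Main result and consequences}\label{ss:main}

\begin{theorem}[Main Result]\label{thm:main}
Let $X\subseteq(\CC^*)^n$ be a smooth, irreducible, closed subvariety of dimension $d\geq1$. Let $f_1,\dots,f_k$, with $k\geq1$, be indecomposable equations of $X$ whose Jacobian matrix has rank $n-d$ at some point of $X$. Let $m$ be their total number of terms, and let $P=\newt(f_1)+\cdots+\newt(f_k)$. Then
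\[
\frac{\deg_P(X)}{(dm^3)^d}\ \leq\ \ML(X)\ \leq\ \deg_P(X).
\]
The lower bound holds without the assumption on the Jacobian matrix.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $\AS_j$ be the support of $f_j$ and put $m_j=|\AS_j|$. By Lemma~\ref{lem:equation} and Lemma~\ref{lem:levels}\eqref{it:product}, the monomials with exponents in $\AS_1+\cdots+\AS_k$ have a level
\[
\ell\leq\tfrac2{27}(m_1^3+\cdots+m_k^3)\leq m^3.
\]
The convex hull of these exponents is $P$. Now apply Lemma~\ref{lem:levels}\eqref{it:degree}.
\end{proof}

\begin{rem}
Indecomposability can always be arranged. If a proper subsum of $f_j$ vanishes on $X$, split $f_j$ into two equations, and repeat. This changes neither $m$ nor the validity of the Jacobian condition. Theorem~\ref{thm:main} therefore applies to every smooth, irreducible, proper closed subvariety of the torus of positive dimension, starting from any generators of its ideal.
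\end{rem}

Our first consequence compares the ML degree directly with the generic count. For a polynomial system $F=\langle f_1,\dots,f_k\rangle$, let $\mathcal{L}(F)$ be the Lagrange system
\[
f_1=\cdots=f_k=0,\qquad u_i-x_i\sum_{j=1}^k\lambda_j\frac{\partial f_j}{\partial x_i}=0\quad(i\in[n]).
\]
Its mixed volume $\mvol(\mathcal{L}(F))$ depends only on the supports of $F$. By the main result of \cite{LNRW}, it is the ML degree of a general system with those supports. Below, $\init_w(F)$ is the initial system of $F$ for the weight $w$. We assume only that the initial systems have no excess dimension. They may be singular or nonreduced.

\begin{cor}\label{cor:mvol}
Let $X=\VV(F)\subset(\CC^*)^n$ be irreducible of dimension $d=n-k\geq1$, and suppose that the Jacobian matrix of $F$ has rank $k$ everywhere on $X$. Suppose that the $f_j$ are indecomposable equations of $X$ with $m$ terms in total, and that $\VV(\init_w(F))\subset(\CC^*)^n$ has dimension at most $d$ for all $w\in\ZZ^n$. Then
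\[
\frac{\mvol(\mathcal{L}(F))}{(dm^3)^d}\ \leq\ \ML(X)\ \leq\ \mvol(\mathcal{L}(F)).
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:general-data} and the rank condition, the critical points on $X$ give nondegenerate solutions of $\mathcal{L}(F)$. These persist when the coefficients are perturbed to general ones. This proves the upper bound.

Write $P_j=\newt(f_j)$ and $P=P_1+\cdots+P_k$. Append to $F$ a list of $d$ general polynomials with Newton polytope $P$. For $w\neq0$, the initial system of the enlarged system has finitely many solutions in the torus, by the dimension assumption. The solution set is invariant under a one-parameter subgroup, so it is empty. Bernstein's theorem \cite{Bernstein} says that a square system with this property attains its mixed volume. The solutions are simple by Bertini's theorem, so
\[
\deg_P(X)=\mvol(P_1,\dots,P_k,P,\dots,P).
\]
The right side is also the sum of the $P$-degrees of the components of $\VV(G)$, where $G$ is a general system with the same supports as $F$. Applying Proposition~\ref{prop:upper} to these components gives $\mvol(\mathcal{L}(F))\leq\deg_P(X)$. The lower bound now follows from Theorem~\ref{thm:main}.
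\end{proof}

Next we use only the sum-to-one constraint. We call $X$ a \emph{smooth model on $n$ states} if, in addition to our standing assumptions, it lies in the hyperplane $x_1+\cdots+x_n=1$ and contains a point with positive coordinates.

\begin{theorem}\label{thm:models}
Every smooth model $X$ of dimension $d\geq1$ on $n$ states satisfies
\[
\deg(X)\leq(dn^3)^d\,\ML(X).
\]
If $X$ lies in no other affine hyperplane, then $n^3$ can be replaced by $\binom n2$.
\end{theorem}

\begin{proof}
Let $f=x_1+\cdots+x_n-1$. If a nonempty proper subsum of $f$ vanished on $X$, so would the complementary subsum. One of the two is a nonempty sum of coordinates, which is nonzero at a positive point. So $f$ is an indecomposable equation of $X$.

Its Newton polytope is the standard simplex. By Lemma~\ref{lem:equation}, its terms have a level $\ell\leq2(n+1)^3/27\leq n^3$. If $X$ lies in no other hyperplane, then $r=n$ in that lemma and $\ell=\binom n2$. Apply Lemma~\ref{lem:levels}\eqref{it:degree}.
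\end{proof}

\begin{cor}\label{cor:bounded}
A collection of smooth models on $n$ states has bounded ML degree if and only if it has bounded degree. In particular, the smooth models on $n$ states with a given ML degree belong to finitely many algebraic families.
\end{cor}

\begin{proof}
Bounded ML degree implies bounded degree by Theorem~\ref{thm:models}. Varieties of bounded degree in $\mathbb{P}^n$ are parametrized by finitely many Chow varieties.

Conversely, let $e=\deg(X)$ and choose general linear coordinates $y_1,\dots,y_n$. For $j=1,\dots,n-d$, the projection of $X$ to the coordinates $(y_1,\dots,y_d,y_{d+j})$ is dense in an irreducible hypersurface of degree at most $e$. The reduced equations of these hypersurfaces have independent differentials at a general point of $X$. Proposition~\ref{prop:upper} gives $\ML(X)\leq(n-d)^de^{d+1}$.
\end{proof}

For a single polynomial, no hypothesis at all is needed and the constant improves. Let $f$ be a Laurent polynomial in $d$ variables. The complement $U_f=(\CC^*)^d\setminus\VV(f)$ is embedded as a smooth closed subvariety of $(\CC^*)^{d+1}$ by $x\mapsto(x,f(x))$. Since the torus has Euler characteristic zero, Huh's theorem \cite{Huh} gives $\ML(U_f)=|\chi(\VV(f))|$. Kouchnirenko's theorem \cite{Kouchnirenko} says that this number is $\Vol(\newt(f))$ for general coefficients.

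\begin{theorem}[Reverse Kouchnirenko inequality]\label{thm:toric}
Let $f$ be any Laurent polynomial in $d\geq1$ variables with $m\geq2$ terms, and let $P=\newt(f)$. Then
\[
\frac{\Vol(P)}{(d(m-1))^d}\ \leq\ |\chi(\VV(f))|\ \leq\ \Vol(P).
\]
Consequently, the degree of any scaled toric model of dimension $d$ on $m$ states is at most $(d(m-1))^d$ times its ML degree.
\end{theorem}

\begin{proof}
Take $X=U_f$, so that $\theta_i=x_i\,\partial/\partial x_i$. The critical points are isolated solutions of the equations $u_if+u_{d+1}\theta_if=0$, whose Newton polytopes lie in $P$. This gives the upper bound, as in \cite{toric}.

For the lower bound, write $f=\sum_{a\in\AS}c_ax^a$. For $a\in\AS$, choose a product $Q_a$ of $m-1$ affine-linear functions that equals $1$ at $a$ and vanishes on the rest of $\AS$. Then
\[
c_ax^a=Q_a(\theta_1,\dots,\theta_d)f.
\]
Let $e\geq0$ be the order of vanishing of the section $\eta$ of $\OO(K)$ along a boundary component $D_i$. The operators $\delta_j$ do not lower $\ord_{D_i}$. By \eqref{eq:cramer}, each $\theta_j$ lowers it by at most $e$. Hence $\ord_{D_i}(x^a/f)\geq-(m-1)e$. Since $f$ is a unit on $X$, the section $\tau=\eta^{m-1}/f$ shows that the terms of $f$ have level $m-1$. The common zeros of $d$ general polynomials with Newton polytope $P$ avoid $\VV(f)$, so $\deg_P(X)=\Vol(P)$. The lower bound follows from Lemma~\ref{lem:levels}\eqref{it:degree}.

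A scaled toric model has a parametrization $p_a=c_ax^a/f(x)$ in which $\AS$ affinely generates $\ZZ^d$. Its degree is then $\Vol(P)$, and its ML degree is $\ML(U_f)$ \cite{toric}.
\end{proof}

For $d=1$, Theorem~\ref{thm:toric} also follows from Haj\'os's lemma that a nonzero root of a polynomial with $m$ terms has multiplicity less than $m$. In that case it is sharp for $f=(1+x)^{m-1}$. The next example shows that in higher dimension the exponent of $m$ must grow linearly with $d$.

\begin{ex}\label{ex:coins}
Choose one of $s$ biased coins at random, toss it $e$ times, and record the coin and the number of heads. This is the toric model with
\[
f=(1+x_1)^e+z_2(1+x_2)^e+\cdots+z_s(1+x_s)^e.
\]
It has dimension $d=2s-1$ and $m=s(e+1)$ states. The likelihood equations say that the probability of each coin and its bias equal the observed frequencies, so the ML degree is one. The Newton polytope is a simplex of normalized volume
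\[
e^s=\Big(\frac ms-1\Big)^{(d+1)/2}.
\]
Thus, for odd $d$, the exponent $d$ of $m$ in Theorem~\ref{thm:toric} cannot be lowered below $(d+1)/2$.
\end{ex}

\begin{rem}
We have not determined the best constants, and the lower bounds are informative only when the degree is large compared with the number of terms. We also leave open whether Theorems~\ref{thm:main} and~\ref{thm:models} hold for varieties that are singular inside the torus. On a resolution of such a variety, $\omega_u$ can have zeros over the singular locus. The ML degree does not count these zeros, so the proof of Lemma~\ref{lem:not-big} does not apply.
\end{rem}

\end{document}
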